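\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}

\title{Nearly Single-Peaked Weak Orders:\\ A Polylogarithmic Approximation for Consecutive Ones Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a profile of weak orders is single-peaked can be decided in polynomial time, but a single wrong entry can destroy the property.
We study the problem of finding an axis that explains a profile after as few entries as possible have been erased.
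For $n$ weak orders over $m$ candidates, we give a randomized polynomial-time algorithm with approximation ratio $O(\log^8(mn))$.
In particular, the least number of flips that give an arbitrary binary matrix the consecutive ones property can be approximated within a polylogarithmic factor.
The same holds for the least number of entries of a real matrix that must be changed so that some order of the columns makes all rows unimodal.
We also obtain an $O(\log^4(mn))$-approximation for the number of voters that have to be deleted.
\end{abstract}

\section{Introduction}

An electorate is single-peaked if the candidates can be placed on an axis along which every voter's preference first rises and then falls.
Such an axis summarizes the data, and it makes many hard voting problems tractable.
Since voters seldom rank all candidates, Fitzsimmons and Lackner \cite{FL} studied how to find an axis from incomplete preferences.
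They showed that this is NP-hard for partial orders, and that for weak orders (rankings with ties) it reduces to the consecutive ones problem.

They then ran their algorithm on 379 real profiles of weak orders, and none was single-peaked.
This outcome says little about the data.
An exact test gives the same answer for an electorate without structure and for a one-dimensional electorate in which some voters have misjudged a candidate or two.
Fitzsimmons and Lackner therefore asked how \emph{close} such profiles are to being single-peaked, and proposed extending the theory of nearly single-peaked preferences beyond total orders.

For approval ballots, this question is the problem of making the ones in every row of a binary matrix consecutive by permuting the columns and flipping few entries.
It also arises in archaeological seriation and in physical mapping.
The error-free case has had a linear-time algorithm since 1976 \cite{BL}.
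To our knowledge, no polylogarithmic approximation was known for the case with errors.
The goal of this paper is to give one, for all weak orders and without any assumption on the errors.

\subsection{Results}

To \emph{erase} the entry $(v,x)$ is to discard everything that voter $v$ says about candidate $x$.
Let $\dist(\calP)$ be the least number of erasures that make the profile $\calP$ possibly single-peaked.
There are $n$ voters and $m$ candidates.

\begin{itemize}
\item Our main result is a randomized polynomial-time algorithm that, given a profile $\calP$ of weak orders, finds an axis that requires $O(\log^8(mn))\cdot\dist(\calP)$ erasures (Theorem~\ref{thm:main}).

\item The same ratio follows for consecutive ones editing of arbitrary binary matrices, and for editing a real matrix so that its rows become unimodal (Corollary~\ref{cor:matrix}).

\item If entries are missing from the input, no multiplicative guarantee is possible unless P${}={}$NP. The guarantee remains valid if the number of missing entries is added to the optimum (Corollary~\ref{cor:local}).

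\item The least number of voters whose deletion makes a profile of weak orders possibly single-peaked can be approximated within $O(\log^4(mn))$ (Theorem~\ref{thm:voters}).
\end{itemize}

Our starting point is the 2-SAT encoding of \cite{FL}, which consists of equations of the form ``$x$ and $x'$ lie on the same side of $y$''.
Deleting few equations from such a system is a standard cut problem.
Our problem is different, because one erasure may remove an equation for every $y$ at once.
The cuts made for different $y$ must therefore be made at the same entries.
Most of the work goes into this coordination (Lemma~\ref{lem:cells}).

\subsection{Related Work}

Distances to single-peakedness for total orders were introduced and classified in \cite{FHH,ELP,BCW}.
Our erasures are the \emph{local candidate deletions} of Erd\'elyi, Lackner, and Pfandler \cite{ELP}, except that they take the maximum over the voters and we take the sum.
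Elkind and Lackner \cite{EL} approximate voter and candidate deletion for total orders by hitting forbidden configurations of constant size.
For weak orders, minimal obstructions can be arbitrarily large \cite{Tucker}.
Moreover, erasures produce local weak orders, for which even recognition is NP-complete \cite{FL}.

For approval ballots, our two objectives are the Minimum Flips and Voter Deletion rules of Delemazure, Dong, Peters, and Tydrichov\'a \cite{DDPT}.
Oswald \cite{Oswald} solves consecutive ones editing by branch-and-cut.
Dom, Guo, and Niedermeier \cite{DGN} give approximation and fixed-parameter algorithms for deletion problems in matrices with few ones per row.
Row deletion is fixed-parameter tractable through its connection to interval vertex deletion \cite{NS}, and the latter problem has a constant-factor approximation \cite{Cao}.
The new point in Theorem~\ref{thm:voters} is that one voter accounts for a whole chain of rows.

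We use several known ideas.
The graph on ordered pairs in Section~\ref{sec:nearly} is a form of McConnell's incompatibility graph \cite{McConnell}; see also the formula graph of Constantinescu and Wattenhofer \cite{CW}.
Relaxing a system of equations to a metric that separates each literal from its negation is standard \cite{GVY}, as are random low-diameter partitions \cite{Bartal,FRT}.
Running Quicksort on a tournament is due to Ailon, Charikar, and Newman \cite{ACN}.
The enlargement of exceptional sets in Section~\ref{sec:cells} is the usual argument for the dyadic maximal function.

\subsection{Outline of the Paper}

Section~\ref{sec:prel} collects definitions and cited results.
Section~\ref{sec:nearly} defines the distance and reduces our task to making a system of equations solvable.
Section~\ref{sec:hard} records hardness results.
The algorithm is in Section~\ref{sec:algo}, and voter deletion is treated in Section~\ref{sec:voters}.
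Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prel}

Let $C$ be a set of $m\ge3$ candidates, let there be $n$ voters, and put $L=\log_2(mn)$.
A \emph{profile} $\calP$ assigns a strict partial order $\succ_v$ on $C$ to every voter $v$.
A \emph{weak order} is a ranking with ties; for weak orders, $x\succsim_v y$ means that $y\succ_v x$ does not hold.
A \emph{local weak order} is a weak order on a subset of $C$, with the other candidates incomparable to everything.
We write $x,x'\succ_v y$ if both $x\succ_v y$ and $x'\succ_v y$, and similarly for sets.

An \emph{axis} is a total order on $C$.
A \emph{valley} of voter $v$ on an axis consists of candidates $x,x'\succ_v y$ with $y$ between $x$ and $x'$.
A profile is \emph{possibly single-peaked} on an axis if every vote extends to a total order without a valley.
It is \emph{possibly single-peaked} if such an axis exists.

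We rely on three published results.

\begin{fact}[\cite{FL}]\label{fact:fl}
A profile of local weak orders is possibly single-peaked on an axis if and only if no vote has a valley on it.\footnote{Lemma~1 of \cite{FL} also forbids u-valleys. The four candidates of a u-valley lie in the weakly ordered part of the vote, so three of them form a valley, as in Lemma~2 of \cite{FL}.}
For weak orders, such an axis can be found in polynomial time if one exists.
For local weak orders, deciding whether one exists is NP-complete.
\end{fact}

\begin{fact}[\cite{Bartal,FRT}]\label{fact:pad}
Given $\Delta>0$ and a pseudometric on $N$ points, possibly with infinite distances, one can sample in polynomial time a partition into parts of diameter at most $\Delta$ such that every closed ball of radius $t$ is split with probability $O(t\log N/\Delta)$.
\end{fact}

We call this a \emph{random $\Delta$-partition}.
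The last fact is needed only in Section~\ref{sec:voters}.

\begin{fact}[\cite{Tucker}]\label{fact:tucker}
The members of a family of subsets of $C$ are intervals of a common axis unless there are three candidates such that any two of them are joined by a chain of successively intersecting members that all avoid the third.
\end{fact}

\section{Nearly Single-Peaked Profiles}\label{sec:nearly}

\begin{definition}
An \emph{erasure set} $X$ specifies a set $X_v\subseteq C$ for every voter $v$; its size is $|X|=\sum_v|X_v|$.
It \emph{fits} an axis if every valley of every voter $v$ on this axis contains a member of $X_v$.
The distance $\dist(\calP)$ is the least size of an erasure set that fits some axis.
\end{definition}

By Fact~\ref{fact:fl}, $X$ fits an axis exactly if the profile is possibly single-peaked on it once the comparisons of $v$ that involve $X_v$ have been removed, for every $v$.

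Every real matrix defines a profile of weak orders, with the rows as voters and the columns as candidates.
A row is \emph{unimodal} if it is first nondecreasing and then nonincreasing.
A binary row is unimodal exactly if its ones are consecutive.

\begin{proposition}\label{prop:matrix}
If $\calP$ is the profile of a matrix, then $\dist(\calP)$ is the least number of entries that must be changed so that some order of the columns makes all rows unimodal.
For a binary matrix, the new entries can be taken to be binary.
\end{proposition}

\begin{proof}
A row is unimodal if and only if it has no valley.
Hence the changed entries form an erasure set that fits the column order.
Conversely, suppose that $X$ fits an axis.
Give every erased entry the value of a nearest unerased entry in its row, or $0$ if there is none.
This only repeats terms of a unimodal sequence.
\end{proof}

\begin{example}
Let voter $i$ approve exactly $c_i$ and $c_{i+1}$, for $i=1,\dots,m$, with indices taken modulo $m$.
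No axis makes all these pairs adjacent.
Erasing $c_1$ from the last ballot fits the axis $c_1,\dots,c_m$, so the distance is $1$.
This one erasure permits $m-2$ candidates to lie between $c_1$ and $c_m$.
If we chose separately for each candidate which ballot it may interrupt, we could damage nearly all ballots.
\end{example}

From now on, a \emph{pair} is an ordered pair $p=(x,y)$ of distinct candidates, and $\bar p=(y,x)$ is its reverse.

\begin{definition}
The graph $\Gamma(X)$ has the pairs as its vertices.
Whenever $x,x'\succ_v y$ for distinct $x,x',y\notin X_v$, it has an edge between $(x,y)$ and $(x',y)$ and an edge between $(y,x)$ and $(y,x')$.
We call $X$ \emph{consistent} if no pair is connected to its reverse in $\Gamma(X)$.
\end{definition}

Consistency says that the 2-SAT instance of \cite{FL} is satisfiable.
A satisfying assignment need not be transitive, but this can be repaired by further erasures.

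\begin{lemma}\label{lem:sort}
Given a profile of weak orders and a consistent erasure set $X$, one can sample in polynomial time an axis and an erasure set $X'$ that fits it, with $\Ex|X'|=O(\log m)\cdot|X|$.
\end{lemma}

\begin{proof}
Reversal permutes the components of $\Gamma(X)$ and fixes none of them.
Choose one component from each couple, and write $x\to y$ if $(x,y)$ lies in a chosen component.
This is a tournament.
If $x,x'\succ_v y$ and $x,x',y\notin X_v$, then $x\to y$ if and only if $x'\to y$.

Run Quicksort, starting with the block $C$.
In a block $B$ with at least two candidates, choose a uniformly random pivot $z$.
Place $\{x\in B:x\to z\}$ to its left and $\{x\in B:z\to x\}$ to its right, and recurse on these two blocks.
Let $X'_v$ be the union of $X_v$ and all blocks whose pivot lies in $X_v$.

Among any three candidates, at least one would separate the other two if it were the pivot.
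In a block of size $s$, the expected number of two-element sets that stay together is therefore at most
\begin{equation}\label{eq:shrink}
\frac2s\binom s3\le\frac23\binom s2 .
\end{equation}
So a pivot is chosen at depth $t$ with probability at most $m^2(2/3)^t$.
Given the blocks at that depth, the expected number of candidates added to $X'_v$ is at most $\sum_B|B|\cdot|X_v\cap B|/|B|\le|X_v|$.
Summing over $t$ gives the bound on $\Ex|X'|$.

Now let $x,x'\succ_v y$ for distinct $x,x',y\notin X'_v$.
The pivot of every block that contains one of them lies outside $X_v$.
Put $I=\{c\notin X_v:c\succ_v y\}$.
Every $c\notin X_v\cup I$ satisfies $I\succ_v c$, so all arcs between $c$ and $I$ have the same direction.
Let $B$ be the smallest block containing $x,x',y$, and let $z$ be its pivot.

If $z\notin I$, then $x$ and $x'$ go to the same block, which does not contain $y$.
Thus $y$ is not between them.

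If $z\in I$, assume by symmetry that $y\to I$, so that $y$ goes to the left of $z$.
Let $B'$ be the smallest block containing $x$ and $y$, and let $z'$ be its pivot.
If $z'\in I$, then $y$ goes to the left of $z'$ and $x$ does not.
If $z'\notin I$, then $B'$ lies in the left part of $B$.
Hence $z'\to z$ and so $z'\to I$; thus $x$ goes to the right of $z'$ and $y$ does not.
In both cases $y$ ends up to the left of $x$.
The same holds for $x'$, so there is no valley.
\end{proof}

\section{Hardness Results}\label{sec:hard}

The following observations explain why we aim for an approximation and why we start from weak orders.
The first is folklore.

\begin{proposition}\label{prop:hard}
Computing $\dist(\calP)$ is NP-hard even if every voter approves two candidates.
For local weak orders, approximating $\dist(\calP)$ within any factor is NP-hard.
\end{proposition}

\begin{proof}
Given a graph on $C$, introduce one ballot for each edge.
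A ballot needs no erasure if its two candidates are adjacent on the axis, and one erasure otherwise.
So the distance is $n-(m-1)$ if and only if the graph has a Hamiltonian path.
For local weak orders, deciding whether the distance is zero is NP-complete by Fact~\ref{fact:fl}.
\end{proof}

\section{The Algorithm}\label{sec:algo}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a profile $\calP$ of weak orders, returns with probability at least $1/2$ an axis and an erasure set of size $O(L^8)\cdot\dist(\calP)$ that fits it.
\end{theorem}

By Fact~\ref{fact:fl}, we may assume that $\dist(\calP)\ge1$.
The algorithm solves a linear program and uses the solution to build a random tree of candidate sets.
It then erases entries according to three rules, (E1)--(E3).
We show that the resulting erasure set $X$ is small and consistent, so that Lemma~\ref{lem:sort} applies.

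\subsection{The Linear Program}\label{sec:lp}

The variables are a number $e(v,x)\ge0$ for every entry and a pseudometric $D$ on the set of pairs.
We abbreviate $d_y(x,x')=D((x,y),(x',y))$ and $E_v=\sum_x e(v,x)$.
We minimize $\sum_vE_v$ subject to
\begin{align}
&D(p,q)=D(\bar p,\bar q)\quad\text{and}\quad D(p,\bar p)\ge1&&\text{for all pairs }p,q,\label{eq:sym}\\
&d_y(x,x')\le e(v,x)+e(v,x')+e(v,y)&&\text{whenever }x,x'\succ_v y.\label{eq:move}
\end{align}

The optimum is at most $\dist(\calP)$.
Indeed, let $e$ be the indicator of an erasure set that fits an axis.
Let $D(p,q)$ be $0$ if the axis orients $p$ and $q$ in the same direction, and $1$ otherwise.
This solution is feasible.

Take an optimal solution, and add $1/(mn)$ to every $e(v,x)$ and to every $D(p,q)$ with $p\ne q$.
The constraints still hold, distinct pairs now have distance at least $1/(mn)$, and
$\sum_vE_v\le\dist(\calP)+1\le2\dist(\calP)$.

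For distinct $a,b,c$, the sequence $(b,a),(c,a),(c,b),(a,b)$ leads from a pair to its reverse.
Hence
\begin{equation}\label{eq:at}
d_a(b,c)+d_c(a,b)+d_b(c,a)\ge1 .
\end{equation}
We also use the distance up to reversal, $D^\circ(p,q)=\min\{D(p,q),D(p,\bar q)\}$.
It is a pseudometric by \eqref{eq:sym}.

\subsection{The Pivot Tree}\label{sec:tree}

Put $h=\lceil\log_{3/2}(10m^2)\rceil$ and $\delta=1/(200h)$.
The nodes of the tree are sets of candidates.
The root is $C$, and singletons are leaves.
The algorithm aborts if some node at depth $h$ is not a leaf.
Every other node is divided as follows.

\begin{construction}\label{con:tree}
Let $K$ be a node with $|K|\ge2$.
\begin{enumerate}
\item Choose its \emph{pivot} $z\in K$ uniformly at random.
\item Take a random $\delta$-partition of $K\setminus\{z\}$ in the metric $\rho(x,x')=D^\circ((x,z),(x',z))$. Its parts are the \emph{clusters}.
\item In every cluster, fix a member $a$. Divide the cluster into two \emph{sides}, according to whether $d_z(x,a)\le\delta$ or not.
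\item Let $\pi(x)$ be the minimum of $\delta$ and the $\rho$-distance from $x$ to the other clusters. Choose $\theta\in[0,1)$ uniformly at random. The \emph{margin} $\mu(x)$ is the largest number of the form $2^{\theta+i}$, $i\in\mathbb Z$, that is at most $\pi(x)$.
\item Two candidates belong to the same \emph{child} of $K$ if they have the same cluster, side, and margin. The common margin of a child $K'$ is denoted by $\mu(K')$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:tree}
There is a $\beta=O(L^3)$ such that the following hold for every node $K$, every choice of its pivot $z$, and all $x,x'\in K\setminus\{z\}$.
\begin{enumerate}
\item[(a)] If $x$ and $x'$ lie in the same child, then $d_z(x,x')\le2\delta$.
\item[(b)] If $\rho(x,x')<\max\{\mu(x),\mu(x')\}$, then $x$ and $x'$ lie in the same cluster.
\item[(c)] $\Ex[1/\mu(x)]\le\beta$, and the $d_z$-ball of radius $t$ around $x$ meets two children with probability at most $\beta t$.
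\end{enumerate}
The algorithm aborts with probability at most $1/10$.
\end{lemma}

\begin{proof}
On one side of a cluster, $(x,z)$ is within $D$-distance $\delta$ of $(a,z)$.
On the other side, it is within $\delta$ of $(z,a)$.
This gives (a), and it shows that candidates on opposite sides have $d_z$-distance at least $1-2\delta$.
Statement (b) follows from $\mu\le\pi$.

By Fact~\ref{fact:pad}, $\Pr[\pi(x)\le t]=O(Lt/\delta)$.
Moreover, $\min\{\delta,1/(mn)\}\le\pi(x)\le\delta$.
Summing over the $O(L)$ dyadic ranges of $\pi(x)$ gives $\Ex[1/\pi(x)]=O(L^2/\delta)=O(L^3)$.
Since $\mu>\pi/2$, the first part of (c) follows.

For the second part, fix the clusters and suppose that $t\le\pi(x)/2$.
Every $x'$ with $d_z(x,x')\le t$ has the same cluster and side as $x$, and $|\pi(x')-\pi(x)|\le t$.
So the ball is split only if some number $2^{\theta+i}$ lies in $[\pi(x)-t,\pi(x)+t]$.
This has probability at most $4t/\pi(x)$.
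The same bound is trivial for $t>\pi(x)/2$, and we take expectations.

Finally, by (a) and \eqref{eq:at}, at most two of any three candidates can, as the pivot, leave the other two in a common child.
Thus \eqref{eq:shrink} applies, and the probability of aborting is at most $m^2(2/3)^h\le1/10$.
\end{proof}

Every voter $v$ follows a \emph{route} down the tree.
At each node $K$ of the route she has a \emph{top set} $U_v(K)\subseteq K$, starting with $U_v(C)=C$.
At a node $K$ with pivot $z$, let
\[W=\{x\in U_v(K):x\succ_v z\}.\]
The route ends if $W$ is empty or if it has reached a leaf.
Otherwise, let $c\in W$ minimize $e(v,c)$, with ties broken in a fixed way.
The route continues into the child $K'$ that contains $c$, and $U_v(K')=W\cap K'$.
The members of $S_v(K)=W\setminus K'$ are \emph{strays} of $v$.

\begin{lemma}\label{lem:route}
\begin{enumerate}
\item[(a)] If the route of $v$ continues from $K$ into $K'$, then $U_v(K')\succ_v y$ for every $y\in K\setminus(U_v(K')\cup S_v(K))$.
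\item[(b)] Let $x,x'\succ_v y$, where $x$ and $x'$ are not strays of $v$. Then there is a node $K\supseteq\{x,x',y\}$, with pivot $z$, such that either $z\succ_v y$, or the route of $v$ continues from $K$ into a child $K'$ with $x,x'\in U_v(K')$ and $y\notin K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The candidate $y$ left the top set at $K$ or at an earlier node.
It did not leave as a stray, because $y\notin S_v(K)$ and earlier strays lie outside $K$.
So the pivot $z'$ of that node satisfies $U_v(K')\succ_v z'\succsim_v y$.

(b) Take the last node $K$ of the route with $x,x'\in U_v(K)$ and $y\in K$.
If $y\succsim_v z$, then $x,x'\in W$, and hence $x,x'\in U_v(K')$.
By the choice of $K$, we have $y\notin K'$.
\end{proof}

The first two erasure rules are as follows.
\begin{enumerate}
\item[(E1)] Erase $(v,x)$ if $x$ is a stray of $v$.
\item[(E2)] For every node $K$ with pivot $z$, every $x\in K\setminus\{z\}$, and every voter $v$, erase $(v,x)$ if $e(v,x)+e(v,z)\ge\mu(x)/10$. This rule applies whether or not $K$ is on the route of $v$.
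\end{enumerate}

\begin{lemma}\label{lem:cost}
At each depth, rules (E1) and (E2) each erase $O(\beta E_v)$ entries of voter $v$ in expectation.
\end{lemma}

\begin{proof}
Condition on the tree down to this depth.
Since the pivot is uniform, the expectation of $|K|\,e(v,z)$ is $\sum_{x\in K}e(v,x)$.
Given $z$, inequality \eqref{eq:move} and Lemma~\ref{lem:tree}(c) bound the expected number of strays by
\[\beta\sum_{x\in W}\bigl(e(v,x)+e(v,c)+e(v,z)\bigr)\le\beta\bigl(2E_v+|K|\,e(v,z)\bigr).\]
Averaging over $z$ gives at most $3\beta E_v$.
By Markov's inequality, (E2) erases $(v,x)$ with probability at most $10\beta(e(v,x)+e(v,z))$.
Sum over $x\in K$, average over $z$, and sum over the disjoint nodes of this depth.
The result is at most $20\beta E_v$.
\end{proof}

\subsection{Pairs Across Two Children}\label{sec:cells}

Suppose that the route of $v$ continues from $K$ into $K'$.
Let $x,x'\in U_v(K')$ and $y\in K\setminus K'$, and let none of the three be erased for $v$.
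Then the edge between $(x,y)$ and $(x',y)$, and its reverse, are called \emph{low edges at $K$}.
A low edge keeps each coordinate in its child.
The third erasure rule ensures that a path of low edges cannot travel far.

\begin{lemma}\label{lem:cells}
Fix the tree and a node $K$.
There is a randomized polynomial-time erasure rule (E3) with the following properties.
\begin{enumerate}
\item[(a)] If the route of $v$ continues from $K$ into $K'$, the rule erases $O\bigl(L^3E_v/\mu(K')+L^2|S_v(K)|\bigr)$ entries of $v$ in expectation. It erases no entries of other voters.
\item[(b)] Let $K_1\ne K_2$ be children of $K$. If $p,q\in K_1\times K_2$ are joined by a path of low edges at $K$ after the rule has been applied, then $D(p,q)\le(\mu(K_1)+\mu(K_2))/4$.
\end{enumerate}
\end{lemma}

The idea is to divide each child into nested cells.
The members of a cell of level $j$ look alike from the outside, with $O(2^j)$ exceptions.
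Each voter is attached to a cell whose exceptions she can afford to erase.

\begin{proof}
Put $J=\lceil\log_2m\rceil$.
For $0\le j\le J$, let $b_j=\lfloor2^{j-1}\rfloor$; note that $b_0=0$.
For a child $K'$, let $\eta(K')=\mu(K')/(120(2J+1))$.
In Steps 1--3 we treat one child $K'$ and the voters whose routes enter it.
We abbreviate $\eta=\eta(K')$ and $U_v=U_v(K')$, and we put
\[w_v=E_v/\eta+|S_v(K)|.\]
An \emph{outsider} is a candidate in another child of $K$.

\medskip\noindent\emph{Step 1: Cells.}
Let $G_j$ be the bipartite graph that joins each of these voters $v$ to each $x\in U_v$ by an edge of length
\[e(v,x)/\eta+w_v/2^j.\]
Let $\Pi_j$ be a random $1$-partition of its shortest-path metric.
A \emph{cell of level $j$} is the set of candidates in a class of the common refinement of $\Pi_j,\dots,\Pi_J$, provided that this set is nonempty.
The cells of all levels in all children of $K$ form a laminar family.
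A cell $M$ of level $j$ is \emph{large} if $|M|>8b_j$.

Let $P$ be a path of length at most $1$ in $G_j$ between two candidates $x$ and $x'$.
The values $e(v,\cdot)$ of its edges sum to at most $\eta$.
Every voter on $P$ lies on two of its edges, so $\sum_{v\in P}w_v\le2^{j-1}$.
Call a candidate $y$ \emph{bad} for $P$ if $\sum_{v\in P}e(v,y)>\eta$, or if $y\in S_v(K)$ for some voter $v\in P$.
The number of bad candidates is at most $\sum_{v\in P}w_v$, hence at most $b_j$.
By Lemma~\ref{lem:route}(a) and \eqref{eq:move},
\begin{equation}\label{eq:path}
d_y(x,x')\le2\eta\quad\text{if $y\in K$ is not bad for $P$ and lies in no $U_v$ with $v\in P$.}
\end{equation}

\medskip\noindent\emph{Step 2: Exceptional sets.}
Let $M$ be a cell of level $j$.
Fix $c\in M$ and, for each $x\in M$, a path $P_x$ of length at most $1$ from $c$ to $x$ in $G_j$.
For $x\in M$ and an outsider $y$, call $(x,y)$ a \emph{defect} if $d_y(c,x)>3\eta$.
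By \eqref{eq:path}, each $x$ is in at most $b_j$ defects.
We claim that some set $B(M)$ of at most $12b_j$ candidates meets all defects.

This is clear if $b_j=0$.
Otherwise, take a maximal family of disjoint defects $(x_i,y_i)$, $1\le i\le r$, and let $B(M)$ be their union.
It suffices to show that $r\le 2(2b_j+1)$.
Join two indices $i\ne i'$ if $x_i$ or $y_i$ is bad for $P_{x_{i'}}$, or vice versa.
This graph has at most $rb_j$ edges.
If $r>2(2b_j+1)$, then by Tur\'an's theorem it has three independent indices, say $1,2,3$.
Note that $x_1,x_2,x_3\ne c$.

Suppose that none of $x_1,x_2,x_3$ lies in the top set of a voter on the path of one of the other two.
Then \eqref{eq:path} gives $d_{x_3}(x_1,x_2)\le4\eta$, and likewise for the other two choices.
This contradicts \eqref{eq:at}, as $12\eta<1$.
So we may assume that $x_3\in U_v$ for a voter $v$ on $P_{x_1}$.
Follow $P_{x_1}$ from $c$ to $v$, step to $x_3$, and apply \eqref{eq:move} with $y=y_3$ at each voter.
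The edges of $P_{x_1}$ contribute at most $\eta$.
Since neither $x_3$ nor $y_3$ is bad for $P_{x_1}$, the entry $e(v,x_3)$ contributes at most $\eta$, and so do the entries of $y_3$ together.
Thus $d_{y_3}(c,x_3)\le3\eta$, although $(x_3,y_3)$ is a defect.
This proves the claim.

Let $B^*(M)$ be the union of $B(M)$ and all cells $N$, of any level and in any child of $K$, with $|N\cap B(M)|\ge|N|/4$.
The maximal such cells are disjoint, so $|B^*(M)|\le4|B(M)|\le48b_j$.
We have obtained three properties.
\begin{enumerate}
\item[(A)] If $x,x'\in M\setminus B(M)$ and $y\notin B(M)$ is an outsider, then $d_y(x,x')\le6\eta$.
\item[(B)] For any $x,x'\in M$, all but at most $2b_j$ outsiders $y$ satisfy $d_y(x,x')\le6\eta$.
\item[(C)] If a cell $N$ is not contained in $B^*(M)$, then less than a quarter of $N$ lies in $B(M)$.
\end{enumerate}

\medskip\noindent\emph{Step 3: The rule and its cost.}
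Say that $v$ \emph{fails} at level $j$ if $\Pi_j$ splits the ball of radius $2w_v/2^j$ around $v$ in $G_j$.
Let $j(v)$ be one more than the highest level at which $v$ fails, or $0$ if she never fails.
If $j(v)=J+1$, rule (E3) erases all of $U_v$ for $v$.
Otherwise, let $M_v$ be the set of candidates that none of $\Pi_{j(v)},\dots,\Pi_J$ separates from $v$.
The rule erases $U_v\setminus M_v$ for $v$.
If $M_v$ is nonempty, it is a cell of level $j(v)$; in this case the rule also erases $B^*(M_v)$, and it erases $M_v$ unless $M_v$ is large.

Apart from $U_v\setminus M_v$, the rule erases $O(2^{j(v)})$ entries, and none if $j(v)=0$.
Voter $v$ fails at level $j$ with probability $O(Lw_v/2^j)$.
Summing over $j$, the expected number of these entries is $O(L^2w_v)$.

If $x\in U_v\setminus M_v$, then $x$ is separated from $v$ at a level $j$ at which $v$ does not fail.
This is possible only if the edge $vx$ is longer than $2w_v/2^j$, and then its length is at most $2e(v,x)/\eta$.
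So each level contributes probability $O(L\,e(v,x)/\eta)$.
Summing over $x$ and $j$ gives $O(L^2E_v/\eta)\le O(L^2w_v)$.
This proves (a).

\medskip\noindent\emph{Step 4: Boxes.}
Now consider two children $K_1$ and $K_2$.
Let $\eta=\eta(K_1)+\eta(K_2)$, and write $p\approx q$ if $D(p,q)\le6\eta$.
A \emph{box of level $j$} is a product $M\times N$ of cells $M\subseteq K_1$ and $N\subseteq K_2$ of level $j$.
If two boxes intersect, the one of higher or equal level contains the other.
A pair $(x,y)\in M\times N$ is \emph{anchored} at this box \emph{through $M$} if $M$ is large and $x,y\notin B^*(M)$.
Anchoring through $N$ is defined symmetrically.
By (E3), the two ends of a low edge due to voter $v$ are anchored at a common box of level $j(v)$.
We call it the box of the edge.

We claim the following.
\begin{quote}
Let $p$ be anchored at a box $M\times N$ of level $j$, and let $q$ be anchored at a box $M'\times N'$ of level $i\le j$ that also contains $p$. Then $D(p,q)\le30\eta$.
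\end{quote}
Write $p=(x,y)$ and $q=(x',y')$.
By symmetry, assume that $p$ is anchored through $M$.

Suppose that $q$ is anchored through $M'$.
Choose $s\in M'$ with $s\notin B(M)$, $s\notin B(M')$, and $d_s(y,y')\le6\eta$.
Each of these conditions excludes less than a quarter of $M'$.
For the first two, this follows from (C), because $M'$ contains $x\notin B^*(M)$ and $x'\notin B^*(M')$.
For the third, it follows from (B) for $N'$, because $2b_i<|M'|/4$.
By (A) for $M$ and for $M'$,
\[(x,y)\approx(s,y)\approx(s,y')\approx(x',y').\]

Suppose that $q$ is anchored through $N'$.
Choose $t\in N'$ with $t\notin B(M)$, $t\notin B(N')$, and $d_t(x,x')\le6\eta$.
This is possible for the same reasons: $N'$ is large and contains $y\notin B^*(M)$ and $y'\notin B^*(N')$.
Since $M$ is large and contains $x\notin B^*(M)$, we can also choose $s\in M\setminus B(M)$ with $d_s(y,t)\le6\eta$.
By (A) for $M$ and for $N'$,
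\[(x,y)\approx(s,y)\approx(s,t)\approx(x,t)\approx(x',t)\approx(x',y').\]
This proves the claim.

Finally, take a nontrivial path of low edges from $p$ to $q$.
Call an edge a \emph{record} if its box has a higher level than the boxes of all earlier edges.
There are at most $J+1$ records, and the first edge is one of them.
Until the next record, the path stays in the box of the current record.
By the claim, the starting points of consecutive records are therefore within distance $30\eta$.
So $p$ is within $30\eta J$ of a pair anchored at the box of the last record, and this box contains the whole path.
Reading the path backwards gives the same conclusion for $q$, with the same box.
One more application of the claim yields
\[D(p,q)\le30\eta(2J+1)=(\mu(K_1)+\mu(K_2))/4.\qedhere\]
\end{proof}

\subsection{Consistency}

Let $X$ be the set of entries erased by (E1), (E2), and (E3) at all nodes.

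\begin{lemma}\label{lem:consistent}
If the algorithm does not abort, then $X$ is consistent.
\end{lemma}

\begin{proof}
Let $K$ be a node with pivot $z$.
Its \emph{pivot pairs} are the pairs $(z,y)$ and $(y,z)$ with $y\in K\setminus\{z\}$.
Suppose that $x,y\in K\setminus\{z\}$, and that some voter $v$ has $x,z\succ_v y$ and $x,y\notin X_v$.
Then we join $(x,y)$ to $(z,y)$, and $(y,x)$ to $(y,z)$, by \emph{pivot edges at $K$}.
By \eqref{eq:move} and (E2), such an edge has $D$-length less than $(\mu(x)+\mu(y))/10$.

Let $\Gamma_K$ be the graph on the pairs inside $K$ that consists of the low edges and pivot edges at $K$ and at its descendants.
By (E1) and Lemma~\ref{lem:route}(b), pairs that are adjacent in $\Gamma(X)$ are connected in $\Gamma_C$.
By Lemmas~\ref{lem:tree}(a) and~\ref{lem:cells}(b), the ends of a path of low edges at one node are within $D$-distance $2\delta$.
In particular, every edge of $\Gamma_C$ has $D$-length at most $2\delta$.
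We show that the components of $\Gamma_C$ have small diameter with respect to $D^\circ$.

\medskip\noindent\emph{Claim 1. Pivot pairs of $K$ that are connected in $\Gamma_K$ are within $D^\circ$-distance $\delta$.}

Assign to $(z,y)$ and $(y,z)$ the cluster of $y$.
It suffices to show that consecutive pivot pairs on a path have the same cluster.
This is clear if a low edge joins them.
Otherwise, up to reversal, the path takes a pivot edge from $(z,y)$ to some $(x,y)$.
It continues to a pair $(x',y')$ while each coordinate stays in its child, and then it takes a pivot edge to $(z,y')$ or to $(x',z)$.
The child is unchanged unless the path ends in $(x',z)$ and $x,y$ lie in different children $K_1,K_2$.
In that case, the middle part consists of low edges at $K$, and Lemma~\ref{lem:cells}(b) gives
\[D((z,y),(x',z))<\Bigl(\frac1{10}+\frac14+\frac1{10}\Bigr)\bigl(\mu(K_1)+\mu(K_2)\bigr)<\max\{\mu(x'),\mu(y)\}.\]
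By Lemma~\ref{lem:tree}(b), $x'$ and $y$ lie in the same cluster.

\medskip
An \emph{exit} of $K$ is a pair inside $K$ that is incident to a pivot edge at a proper ancestor of $K$.

\medskip\noindent\emph{Claim 2. Any two exits of $K$ are within $D^\circ$-distance $12\delta$.}

Up to reversal, the exits are $(x,y)$ and $(x',y')$, where
\[x,a\succ_u y,\qquad x',b\succ_v y',\qquad x,y\notin X_u,\qquad x',y'\notin X_v\]
for some voters $u,v$ and pivots $a,b$ of proper ancestors of $K$.
By (E2), the values $e(u,\cdot)$ at $x,y,a,b$ and the values $e(v,\cdot)$ at $x',y',a,b$ are all less than $\delta/10$.
Write $p\simeq q$ if $D^\circ(p,q)\le2\delta$.
By Lemma~\ref{lem:tree}(a), $(a,c)\simeq(a,c')$ and $(b,c)\simeq(b,c')$ for all $c,c'\in K$.
Since $(x,y)\simeq(a,y)$ and $(x',y')\simeq(b,y')$, it suffices to get from $(a,y)$ to $(b,y')$ in four steps.

If $a=b$, one step suffices, so let $a\ne b$.
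If $b\succ_u y$, then $(a,y)\simeq(b,y)\simeq(b,y')$.
The case $a\succ_v y'$ is symmetric.
In the remaining case, $x,a\succ_u b$ and $x',b\succ_v a$, because the votes are weak orders.
Then \eqref{eq:move} gives
\[(a,y)\simeq(a,x')\simeq(a,b)\simeq(x,b)\simeq(b,y').\]

\medskip\noindent\emph{Claim 3. Let $K$ have height $g$, and let $Q$ be a component of $\Gamma_K$.
Then $D^\circ(p,q)\le40\delta g$ for all $p,q\in Q$, and $D^\circ(p,q)\le20\delta g$ if in addition $q$ is an exit of $K$.}

We use induction on $g$.
A leaf contains no pairs.
Note that an exit of $K$ that lies inside a child is also an exit of that child.
Suppose first that $Q$ contains no pivot edge at $K$.
Then either $Q$ is a component of $\Gamma_{K'}$ for a child $K'$, and the induction hypothesis applies, or all its edges are low edges at $K$, and its diameter is at most $2\delta$.

Now suppose that $Q$ contains a pivot edge at $K$, and let $p\in Q$ not be a pivot pair of $K$.
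Follow a path from $p$ until it first reaches a pivot pair of $K$.
Its last edge is a pivot edge at $K$; let $p'$ be the other end of this edge.
The part from $p$ to $p'$ either consists of low edges at $K$, or lies in $\Gamma_{K'}$ for a child $K'$ of which $p'$ is an exit.
In the first case, $D^\circ(p,p')\le2\delta$.
In the second case, $D^\circ(p,p')\le20\delta(g-1)$ by induction, and $D^\circ(p,p')\le12\delta$ by Claim~2 if $p$ is an exit of $K$.

Thus every member of $Q$ is within $20\delta(g-1)+4\delta$ of a pivot pair in $Q$, and every exit of $K$ in $Q$ is within $14\delta$ of one.
By Claim~1, the two distances in question are at most $40\delta(g-1)+9\delta$ and $20\delta(g-1)+19\delta$, respectively.

\medskip
To conclude, suppose that $\Gamma_C$ contains a path from $p$ to $\bar p$.
By Claim~3, every pair on it is within $D$-distance $40\delta h=1/5$ of $p$ or of $\bar p$.
Some edge of the path leads from a pair near $p$ to a pair near $\bar p$.
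Hence $D(p,\bar p)\le2/5+2\delta<1$, contradicting \eqref{eq:sym}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a voter $v$ and one depth of the tree.
The candidate $c$ that determines her next node $K'$ depends only on the pivot and on earlier choices.
So $\Ex[1/\mu(K')]=\Ex[1/\mu(c)]\le\beta$.
By Lemmas~\ref{lem:cost} and~\ref{lem:cells}(a), the three rules erase $O(L^3\beta E_v)=O(L^6E_v)$ of her entries at this depth in expectation.
Summing over $h$ depths and all voters gives $\Ex|X|=O(L^7)\cdot\dist(\calP)$.

Unless the algorithm aborts, $X$ is consistent by Lemma~\ref{lem:consistent}.
Lemma~\ref{lem:sort} then returns an axis and an erasure set $X'$ that fits it.
Counting aborted runs as zero, we have $\Ex|X'|=O(L^8)\cdot\dist(\calP)$.
The algorithm aborts with probability at most $1/10$, so the theorem follows from Markov's inequality.
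All steps take polynomial time.
\end{proof}

Repeating the algorithm and keeping the best result makes the failure probability exponentially small.
By Proposition~\ref{prop:matrix}, we obtain the following.

\begin{corollary}\label{cor:matrix}
For $n\times m$ matrices, the following problems have randomized polynomial-time $O(\log^8(mn))$-approximations:
flipping the fewest entries of a binary matrix so that it has the consecutive ones property,
and changing the fewest entries of a real matrix so that some order of the columns makes all rows unimodal.
\end{corollary}

The hardness in Proposition~\ref{prop:hard} for local weak orders can be absorbed into an additive term.

\begin{corollary}\label{cor:local}
Let $\calP$ be a profile of local weak orders in which $u$ entries are missing.
One can find in randomized polynomial time an axis that requires $O(L^8)\cdot(\dist(\calP)+u)$ erasures.
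\end{corollary}

\begin{proof}
In each vote, put the missing candidates into a new last indifference class.
This increases the distance by at most $u$ and removes no valley.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Deleting Voters}\label{sec:voters}

The pivot tree also handles the case in which entire voters are deleted.
Here the remaining votes are still weak orders, so Fact~\ref{fact:tucker} shortens the argument.

\begin{theorem}\label{thm:voters}
Deleting the fewest voters from a profile of weak orders so that it becomes possibly single-peaked has a randomized polynomial-time $O(L^4)$-approximation.
\end{theorem}

\begin{proof}
Let $k$ be the optimum; by Fact~\ref{fact:fl} we may assume that $k\ge1$.
In the linear program, require that $e(v,x)=t_v$ for all $x$, and minimize $\sum_vt_v$.
After the perturbation of Section~\ref{sec:lp}, we have $\sum_vt_v\le2k$.
Build the pivot tree and the routes.

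For every child $K'$ of a node $K$, consider the voters that enter $K'$ and have no strays at $K$.
Join each such voter $v$ to the members of $U_v(K')$ by edges of length $t_v$, and take a random $\delta$-partition of this graph.
By Lemma~\ref{lem:route}(a) and \eqref{eq:move}, candidates $x,x'$ in the same part satisfy
\begin{equation}\label{eq:part}
d_y(x,x')\le2\delta\qquad\text{for all }y\in K\setminus K'.
\end{equation}

Delete $v$ if $t_v>\delta$, if $v$ has a stray, or if one of her top sets is split by the corresponding partition.
At each depth, the set $W$ lies in the $d_z$-ball of radius $3t_v$ around $c$, so $v$ has a stray with probability at most $3\beta t_v$.
If she has none, her top set is split with probability $O(Lt_v/\delta)$.
In total, $v$ is deleted with probability $O(L^4t_v)$.

It remains to show that the other voters are possibly single-peaked, unless the construction of the tree aborts.
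Fix $y$, and call $x,x'$ adjacent if $x,x'\succ_v y$ for a remaining voter $v$.
By Lemma~\ref{lem:route}(b), each such edge is of one of two kinds.
\begin{itemize}
\item There is a node containing $y$ whose pivot $z$ satisfies $z\succ_v y$. Then both ends are within $d_y$-distance $3\delta$ of $z$, and we label the edge by $z$. There are at most $h$ labels.
\item Both ends lie in $U_v(K')$, where $K'$ is the largest node that contains $x$ but not $y$. A run of such edges stays in one part of one node, so \eqref{eq:part} applies to its ends.
\end{itemize}
Traverse any path, and on meeting a labeled edge, jump to the far end of the last edge with that label.
This uses at most $h$ jumps and $h+1$ runs.
So the ends of the path are within $d_y$-distance $6\delta h+2\delta(h+1)<1/3$.

Consider the family of all sets $\{x:x\succ_v c\}$, where $c\in C$ and $v$ is a remaining voter.
If such a set avoids $y$, then $v$ prefers all its members to $y$.
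Hence candidates joined by a chain of these sets avoiding $y$ have $d_y$-distance less than $1/3$.
By \eqref{eq:at} and Fact~\ref{fact:tucker}, all the sets are intervals of one axis, on which no remaining voter has a valley.
Markov's inequality completes the proof as before.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

We have shown that the tractability of single-peaked weak orders survives errors.
If $k$ wrong entries or $k$ wrong voters hide an axis, we can efficiently find an axis that explains all but $k\cdot\operatorname{polylog}(mn)$ entries or voters, respectively.
Table~\ref{tab:results} gives an overview.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Votes & Recognition & Erasing entries & Deleting voters\\
\midrule
Local weak orders & NP-complete \cite{FL} & no finite ratio & no finite ratio\\
Weak orders & polynomial \cite{FL} & $O(\log^8(mn))$ & $O(\log^4(mn))$\\
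\bottomrule
\end{tabular}
\caption{Approximation ratios. The negative entries follow from the hardness of recognition and assume P${}\ne{}$NP. Weak orders include approval ballots, top orders, and total orders.}\label{tab:results}
\end{table}

We have not optimized the exponents, and we do not claim that the algorithm is practical.
The main open question is whether a constant ratio is possible; our results do not exclude this.
Two other measures also remain open for weak orders: the largest number of erasures in a single vote, and the number of swaps in the votes.
Finally, the linear program gives a lower bound on the distance that is always within a polylogarithmic factor of the truth.
It would be interesting to compare this bound with good axes for the profiles examined by Fitzsimmons and Lackner.

\end{document}
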